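\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Grp}{\mathscr G}
\newcommand{\eps}{\varepsilon}
\newcommand{\pin}{\phi_{\rm in}}
\newcommand{\pout}{\phi_{\rm out}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sech}{sech}

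\title{A short construction of self-shrinkers\\ with any number of ends in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shao and Zou proved that for every $J\in\frac12\mathbb N$ and all large $m$ there is an embedded self-shrinker in $\R^3$ of genus $2J(m-1)$ with $2J+1$ conical ends, close to a stack of planes joined by rings of $m$ catenoidal bridges. We give a short self-contained proof of their theorem, including the description of the asymptotic cone. The levels and the bridges are found in one fixed point argument, and the only differential operators inverted are the Jacobi operators of the plane and of the standard catenoid. The proof also determines the waists of the bridges up to a factor $1+O(1/m)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Historical background}
A surface in $\R^3$ with position vector $X$, unit normal $\nu$ and mean curvature $H=\Delta X\cdot\nu$ is a \emph{self-shrinker} if
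\[
H+\tfrac12X\cdot\nu=0 .
\]
Such surfaces model the singularities of mean curvature flow. Noncompact embedded examples with one end were obtained by gluing in \cite{KKM,Nguyen}, and further examples by min-max in \cite{BNS}. Doublings and triplings of the plane were found by min-max and flow methods in \cite{Ketover,IW,HMW}. Shao and Zou \cite{SZ} then realised every number of ends by stacking planes. Their proof adapts the Linearised Doubling (LD) method of Kapouleas \cite{Kap}. It takes much of its analysis from the general theory of Kapouleas and McGrath \cite{KM}, and its treatment of the ends from \cite{KKM,CS}. I know of no other proof.

\subsection*{Discussion of the result}
This article reproves the main theorem of \cite{SZ}.

\begin{theorem*}
Let $J\in\{\frac12,1,\frac32,\dots\}$. For all large $m$ there is a properly embedded self-shrinker $M[m,J]\subset\R^3$ of genus $2J(m-1)$ with $2J+1$ ends, invariant under the prismatic or antiprismatic group $\Grp[m,J]$ of \ref{def:group}. As $m\to\infty$ these surfaces converge as varifolds to the plane with multiplicity $2J+1$. Their ends are asymptotic to the cones given in Theorem \ref{thm}.
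\end{theorem*}

Beyond elementary differential geometry, the proof uses only classical formulas for Kummer functions and the textbook facts listed in Section \ref{S:not}. It quotes no result from the gluing literature.

\subsection*{Strategy and main ideas}
The bridges have size $\eps$, which is exponentially small in $m$. Powers of $m$ can therefore be ignored everywhere except in a finite system of balancing equations. Four choices keep the argument short.

\emph{Bridges and levels are kept apart.} A level is a function on $\R^2$ and a bridge is a function on a fixed cylinder. The two descriptions are only required to agree at the fixed point. We thus need no initial surface, no inverse for its Jacobi operator, no obstruction spaces, and no identifications between surfaces with different parameters. The height and tilt of a bridge are read off from the adjacent levels, so each ring has two parameters instead of four.

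\emph{The bridges are Euclidean.} The first-order effect of the term $\frac12X\cdot\nu$ on a small catenoid is an elementary function, see \eqref{eq:F}. It replaces the exponential map and Fermi coordinates of the Gaussian metric.

\emph{The Green's function of a ring is almost explicit.} It equals a closed expression plus a remainder that is bounded in $C^1$, see \eqref{eq:local}. This one formula replaces the decomposition, reflection and dislocation estimates of \cite[Section 4]{SZ}. The vertical and the horizontal balancing then take the same form, a constant plus a multiple of $m$ times a discrete Laplacian.

\emph{We work in $L^8$.} Sharp cut-offs are then allowed, Morrey's inequality supplies the decay at the bridges, and the ends are covered by the ordinary interior estimate for the heat equation.

Several ingredients are due to others. The configuration, the balancing radius and the cosine profile of the waists are those of \cite{SZ}; such profiles appeared earlier in the stackings of \cite{Wiygul,CSW}. LD solutions and their mismatch come from \cite{Kap,KM}; see \cite{ChuStern} for a variational interpretation. Coupled inner and outer equations are a standard device, see \cite{dKW}, and they are combined with an explicit first correction of a catenoid in \cite{dFM}. Weighted estimates on long catenoids go back at least to \cite{MP}. The heat equation is used on conical ends in \cite{CS}. A recent free boundary stacking \cite{Kozyrev} also discards all powers of $|\log\eps|$.

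\subsection*{Organisation of the article}
Section \ref{S:not} fixes notation. Section \ref{S:plane} treats the linearised equation on $\R^2$, and Section \ref{S:LD} the Green's function of a ring. Section \ref{S:bal} computes the balancing equations. Section \ref{S:bridge} defines the bridges and levels and estimates their errors. The theorem is stated in full and proved in Section \ref{S:main}.

\section{Notation and elementary facts}\label{S:not}

\subsection*{The equation}
We write points of $\R^3=\mathbb C\times\R$ as $(x,z)$ and put $\jx=1+|x|$. The open disc with centre $p$ and radius $\rho$ is $D(p,\rho)$. The graph of $u$ is a self-shrinker if and only if
\begin{equation}\label{eq:graph}
\Lc u=Q(u),\qquad \Lc:=\Delta-\tfrac12x\cdot\nabla+\tfrac12,\qquad Q(u):=\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}.
\end{equation}
Direct computation gives
\begin{equation}\label{eq:conj}
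\Lc\big(e^{|x|^2/8}u\big)=e^{|x|^2/8}\big(\Delta+1-\tfrac{|x|^2}{16}\big)u .
\end{equation}

\subsection*{Indices and symmetries}
The \emph{levels} are indexed by $j=-J,-J+1,\dots,J$, and the \emph{rings} by $\ell=-J+\frac12,\dots,J-\frac12$. Ring $\ell$ will join the levels $\ell\pm\frac12$. Terms carrying a ring index $\pm(J+\frac12)$ are understood to be zero. Put
\begin{equation}\label{eq:sigma}
\lambda:=\cos\frac{\pi}{2J+1},\qquad \sigma_\ell:=\cos\frac{\pi\ell}{2J+1}>0,\qquad\text{so that}\quad \sigma_{\ell-1}+\sigma_{\ell+1}=2\lambda\sigma_\ell .
\end{equation}

\begin{definition}\label{def:group}
Let $\mathbf D_m$ be generated by the reflections of $\mathbb C$ in the lines $\arg x=0$ and $\arg x=\pi/m$. Let $\iota$ be the reflection in the line $\arg x=0$ if $J\notin\mathbb N$, and in the line $\arg x=\pi/2m$ if $J\in\mathbb N$. The group $\Grp[m,J]$ is generated by $\mathbf D_m$, acting trivially on $z$, and the half-turn $(x,z)\mapsto(\iota x,-z)$. We put $\theta_\ell:=\lceil\ell\rceil\pi/m$. Then $\iota(e^{i\theta_\ell})=e^{i\theta_{-\ell}}$.
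\end{definition}

\subsection*{Standard facts}
We use the following, together with Morrey's inequality and interior Schauder regularity for elliptic and parabolic equations.
\begin{enumerate}[(F1)]
\item \cite[Chapter 9]{GT} If $P$ is the Laplacian plus smooth lower order terms on a bounded planar domain $\Omega$, and $\Omega'\Subset\Omega$, then $\|u\|_{W^{2,8}(\Omega')}\le C(\|u\|_{L^2(\Omega)}+\|Pu\|_{L^8(\Omega)})$.
\item \cite[Chapters II and IV]{LSU} Let $A=\Omega\times(-T,0)$ and $A'=\Omega'\times(-T',0)$, with $\Omega'\Subset\Omega\Subset\R^2$ and $T'<T$. Then $\|\nabla^2u\|_{L^8(A')}$ and a H\"older norm of $(u,\nabla u)$ on $A'$ are at most $C(\|u\|_{L^\infty(A)}+\|(\Delta-\partial_t)u\|_{L^8(A)})$.
\item \cite[Section 2.7]{BGL} The operator $\Lc$ is self-adjoint on $L^2_*:=L^2(\R^2,e^{-|x|^2/4}dx)$. It has an eigenbasis of Hermite polynomials, with eigenvalue $(1-k)/2$ in degree $k$. Mehler's formula reads $e^{s\Lc}u(x)=e^{s/2}\big(e^{(1-e^{-s})\Delta}u\big)(e^{-s/2}x)$.
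\item (Schauder--Tychonoff, \cite[V.10.5]{DS}) A continuous self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a fixed point.
\end{enumerate}
In Sections \ref{S:plane} and \ref{S:LD} all constants $C,c>0$ are absolute.

\section{The linear equation on $\R^2$}\label{S:plane}

\subsection*{Radial solutions}
In terms of the Kummer and Tricomi functions, the radial solutions of $\Lc\phi=0$ are spanned by
\[
\pin(r):=M(-\tfrac12,1,\tfrac{r^2}4),\qquad \pout(r):=U(-\tfrac12,1,\tfrac{r^2}4).
\]
We take the following from \cite[13.2--13.4]{NIST}. The function $\pin$ is a power series $1-r^2/8-\cdots$ in $r^2$ whose nonconstant terms are all negative. The function $\pout$ has derivative $\frac r4U(\frac12,2,\frac{r^2}4)>0$ and tends to $-\infty$ at $0$. At infinity $\pout/r\to\frac12$ and $\pout^{(k)}=O(r^{1-k})$. Finally,
\begin{equation}\label{eq:W}
\pin\pout'-\pout\pin'=\frac{e^{r^2/4}}{\sqrt\pi\,r}.
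\end{equation}
Define
\[
G(r,r'):=\sqrt\pi\,e^{-(r^2+r'^2)/8}\,\pin(\min\{r,r'\})\,\pout(\max\{r,r'\}),\qquad \mu(r):=G(r,r).
\]
By \eqref{eq:W}, $\partial_rG$ jumps by $1/r'$ at $r=r'$. Hence the symmetric function
\begin{equation}\label{eq:k}
k(r,r'):=G(r,r')-\tfrac12\big|\log(r/r')\big|
\end{equation}
is locally $C^{1,1}$, with $k(r,r)=\mu(r)$ and $(\partial_rk)(r,r)=\frac12\mu'(r)$.

\begin{lemma}\label{lem:rstar}
The set where $\pin$ and $\pout$ are both positive is a nonempty interval in $(0,3)$. In it $\mu$ has exactly one critical point $r_*$, and $\mu''(r_*)<0$.
\end{lemma}

\begin{proof}
The decreasing function $\pin$ has one zero $r_{\rm in}\le\sqrt8$, and the increasing function $\pout$ has one zero $r_{\rm out}$. Evaluating \eqref{eq:W} at $r_{\rm out}$ gives $\pin(r_{\rm out})>0$, so $r_{\rm out}<r_{\rm in}$. On $(r_{\rm out},r_{\rm in})$ let $\phi$ be $e^{-r^2/8}\pin$ or $e^{-r^2/8}\pout$. By \eqref{eq:conj},
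\[
(r\partial_r)^2\log\phi=-r^2\big(1-\tfrac{r^2}{16}\big)-(r\phi'/\phi)^2<0 .
\]
So $(r\partial_r)^2\log\mu<0$, and $\log\mu\to-\infty$ at both endpoints.
\end{proof}

We write $\mu_*:=\mu(r_*)>0$.

\subsection*{The inverse of $\Lc$}
Put
\[
\|f\|_\Yc:=\|\jx^{1/2}f\|_{L^8(\R^2)},\qquad
\|u\|_\Xc:=\|\jx^{-1}u\|_{L^\infty}+\|\nabla u\|_{L^\infty}+\|\nabla^2u\|_\Yc .
\]
By (F3) the kernel of $\Lc$ consists of the linear functions. So for $m\ge2$, on the functions in $L^2_*$ that are invariant under rotation by $2\pi/m$, $\Lc$ has an inverse $\Lc^{-1}$ of norm at most $2$. It commutes with the action of $O(2)$.

\begin{lemma}\label{lem:plane}
Let $f$ be invariant under rotation by $2\pi/m$, with $\|f\|_\Yc<\infty$, and let $u=\Lc^{-1}f$. Then $\|u\|_\Xc\le C\|f\|_\Yc$. Moreover $\hat u(x,t):=\sqrt{-t}\,u(x/\sqrt{-t})$ and $\nabla\hat u$ are locally H\"older continuous on $\{x\ne0\}$ up to $t=0$. In particular $u^\infty(x):=\lim_{R\to\infty}u(Rx)/R$ exists, and $|u^\infty|\le C\|f\|_\Yc|x|$.
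\end{lemma}

\begin{proof}
Let $\|f\|_\Yc=1$. Then $\|u\|_{L^2_*}\le C$, and (F1) bounds $u$ in $W^{2,8}(D(0,5))$.

For every $s>0$ we have $u=e^{s\Lc}u-\int_0^se^{s'\Lc}f\,ds'$. Given $x$, choose $e^{s/2}=2+|x|$. In Mehler's formula for $e^{s\Lc}u(x)$ the heat kernel is then centred in the unit disc and taken at a time in $[\frac34,1]$. It is thus at most $Ce^{-|y|^2/5}$ at the point $y$, and Cauchy--Schwarz gives $|e^{s\Lc}u(x)|\le Ce^{s/2}$. H\"older's inequality gives $|e^{s'\Lc}f|\le Ce^{s'/2}(1-e^{-s'})^{-1/8}$. Hence $|u(x)|\le C\jx$.

Next, $(\Delta-\partial_t)\hat u=\check f$, where $\check f(x,t):=(-t)^{-1/2}f(x/\sqrt{-t})$. Also $\nabla^2\hat u=(\nabla^2u)\check{\ }$. Let
\[
A=\{\tfrac12<|x|<3\}\times(-1,0),\qquad A'=\{1<|x|<2\}\times(-\tfrac14,0).
\]
The substitution $x=\sqrt{-t}\,y$ turns $|\check f|^8dx\,dt$ into $(-t)^{-3}|f(y)|^8dy\,dt$. Integrating in $t$ we find, for any function $f$,
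\[
\|\check f\|_{L^8(A)}\le C\|f\|_\Yc,\qquad \|\jx^{1/2}f\|_{L^8(|x|>4)}\le C\|\check f\|_{L^8(A')} .
\]
Since $|\hat u|\le C$ on $A$, (F2) gives the remaining claims.
\end{proof}

\section{The LD solution of a ring}\label{S:LD}

Fix a compact interval in $(0,3)$ with $r_*$ in its interior, and let $|p|$ lie in it. The \emph{ring of $p$} is $\{x:x^m=p^m\}$. Put
\[
\Lambda_p(x):=\log|x^m-p^m|-m\log\max\{|x|,|p|\}.
\]
This is $\log|1-q^m|$, where $q$ is whichever of $x/p$ and $p/x$ has modulus at most $1$. Hence $\Lambda_p$ has mean zero on every circle centred at $0$, and its $L^8(d\theta)$ norm on these circles is at most $C$. If $\rho$ denotes the distance to the ring, then
\begin{equation}\label{eq:Lambda}
\min\{0,\log(m\rho)\}-C\le\Lambda_p\le\log2 .
\end{equation}
Fix a smooth radial function $\zeta$ with values in $[0,1]$, equal to $1$ for $|x|\le3$ and to $0$ for $|x|\ge4$.

\begin{definition}\label{def:Phi}
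Let $f_p:=(1-\frac{|x|^2}{16})\zeta\Lambda_p+2\nabla\zeta\cdot\nabla\Lambda_p+\Lambda_p\Delta\zeta$, and
\[
E_p:=-\Lc^{-1}\big(e^{|x|^2/8}f_p\big),\qquad
\Phi_p:=e^{|x|^2/8}\big(mG(|x|,|p|)+\zeta\Lambda_p\big)+E_p .
\]
\end{definition}

\begin{lemma}\label{lem:Phi}
The following hold.
\begin{enumerate}[(i)]
\item $\|E_p\|_\Xc\le C$, $|E_p|\le C/m$ on $D(0,4)$, and $|E_p^\infty|\le Ce^{-cm}|x|$.
\item $\Lc\Phi_p=0$ off the ring, and $\big\|\Phi_p-e^{|x|^2/8}\zeta\log|x^m-p^m|\big\|_\Xc\le Cm$.
\item For $0<|x|\le3$,
\begin{equation}\label{eq:local}
e^{-|x|^2/8}\Phi_p=\log\Big|2\sinh\Big(\frac m2\log\frac xp\Big)\Big|+m\,k(|x|,|p|)+e^{-|x|^2/8}E_p .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the support of $\nabla\zeta$ we have $|\nabla\Lambda_p|\le Cm(|p|/3)^m\le C$. So $\|f_p\|_{L^8}\le C$, and \ref{lem:plane} gives the first bound. Like $f_p$, the function $E_p$ has mean zero on circles centred at $0$ and period $2\pi/m$ in the angle. It therefore vanishes somewhere on each arc of angle $2\pi/m$, which gives the second bound.

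For the third, consider the sets $P_b:=\{\,||x|-2|\le b,\ -b^2/16\le t<0\}$. The function $\hat E_p$ is bounded by $C$ on $P_{1/2}$ and solves the heat equation there. The same vanishing property and the interior gradient estimate give, for $b+d\le\frac12$,
\[
\sup_{P_b}|\hat E_p|\le\frac Cm\sup_{P_b}|\nabla\hat E_p|\le\frac{C_1}{md}\sup_{P_{b+d}}|\hat E_p| .
\]
Take $d=2C_1/m$ and iterate $\lfloor1/(4d)\rfloor$ times.

(ii) Let $\varsigma$ be $m/|p|$ times arc length on the circle $|x|=|p|$. As distributions,
\[
\big(\Delta+1-\tfrac{|x|^2}{16}\big)\,mG(|x|,|p|)=\varsigma,\qquad \Delta\Lambda_p=2\pi\sum_{q^m=p^m}\delta_q-\varsigma .
\]
The equation now follows from \eqref{eq:conj}. The function to be estimated is
\[
me^{|x|^2/8}\big(G(|x|,|p|)-\zeta\log\max\{|x|,|p|\}\big)+E_p .
\]
The bracket is $C^{1,1}$ because the jumps of the radial derivatives cancel. For $|x|\ge4$ the first term is $O(m)$ times $\pout$. This gives the bound.

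(iii) This is \eqref{eq:k} together with $\Lambda_p+\frac m2\big|\log|x/p|\big|=\log|(x/p)^{m/2}-(p/x)^{m/2}|$.
\end{proof}

\section{The balancing equations}\label{S:bal}

\subsection*{The parameters}
Put
\begin{equation}\label{eq:eps}
\eps:=m^{-1}e^{-(1-\lambda)m\mu_*},\qquad |\xi|_m:=\max_\ell|\xi_\ell|+m\max_\ell|\xi_{\ell+1}-\xi_\ell|\quad\text{for }\xi=(\xi_\ell)\in\R^{2J}.
\end{equation}

\begin{notation}
The constant $K$ will be fixed in terms of $J$ in Section \ref{S:main}. From now on $C$, $c$ and the constants in $O(\cdot)$ may depend on $J$ and $K$, while $C_0$ depends only on $J$. The integer $m$ is large in terms of $J$ and $K$. We write $A\preceq B$ if $A\le Cm^CB$. Note that $|\log\eps|\preceq1$, and that $m^C\eps^c\to0$.
\end{notation}

\begin{definition}\label{def:outer}
\emph{Outer data} consist of $\xi,\eta\in\R^{2J}$ and $\mathbf D_m$-invariant functions $f_j$ on $\R^2$ such that
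\[
\xi_{-\ell}=\xi_\ell,\quad \eta_{-\ell}=\eta_\ell,\quad f_{-j}=-f_j\circ\iota,\qquad |\xi|_m,\,|\eta|_m\le K,\qquad \|f_j\|_\Yc\le\eps/m .
\]
They determine
\[
\tau_\ell:=\eps\sigma_\ell e^{\xi_\ell},\quad r_\ell:=r_*+\frac{\eta_\ell}m,\quad p_\ell:=r_\ell e^{i\theta_\ell},\quad a_\ell:=e^{r_\ell^2/8}\tau_\ell,\quad \delta_\ell:=a_\ell\eps^{-1/2}.
\]
Ring $\ell$ is the ring of $p_\ell$, and $\Phi_\ell:=\Phi_{p_\ell}$. Let $\Omega_j$ be the plane with the discs $D(q,\delta_\ell)$ removed, where $\ell=j\pm\frac12$ and $q$ runs over ring $\ell$. Finally,
\begin{equation}\label{eq:u}
w_j:=\Lc^{-1}(\mathbf 1_{\Omega_j}f_j),\qquad u_j:=\tau_{j-1/2}\Phi_{j-1/2}-\tau_{j+1/2}\Phi_{j+1/2}+w_j .
\end{equation}
\end{definition}

Thus $\tau_\ell$ and $a_\ell$ are comparable to $\eps$, $\delta_\ell$ is comparable to $\eps^{1/2}$, and $\|w_j\|_\Xc\le C\eps/m$. The $u_j$ are $\mathbf D_m$-invariant and $u_{-j}=-u_j\circ\iota$.

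\subsection*{The mismatch}
When working near $p=p_\ell$ we drop the index $\ell$ and rotate the plane so that $p=r>0$. We write
\[
x=p+\rho e^{i\vartheta},\qquad y:=\rho\cos\vartheta,\qquad u^\pm:=u_{\ell\pm1/2}.
\]
The model singularity is
\begin{equation}\label{eq:Sigma}
\Sigma:=\tau e^{|x|^2/8}\Big(\log\frac{2\rho}a-\frac{ry}8\Big).
\end{equation}
Every other pole of $u^\pm$ is at distance at least $r_*/m$ from the disc $D:=D(p,r_*/m)$. So \ref{lem:Phi}(ii) gives $\|u^\pm\mp\Sigma\|_{W^{2,8}(D)}\preceq\eps$. Let $T^\pm$ be the first order Taylor polynomial of $u^\pm\mp\Sigma$ at $p$. By symmetry it depends only on $y$. Define $R^\pm$, $h$ and $\kappa$ by
\begin{equation}\label{eq:R}
u^\pm=\pm\Sigma+T^\pm+R^\pm,\qquad \tfrac12(T^++T^-)=h+\kappa y .
\end{equation}
Then
\begin{equation}\label{eq:Rbound}
|h|+|\kappa|+\|R^\pm\|_{W^{2,8}(D)}\preceq\eps,\qquad R^\pm(p)=0,\qquad\nabla R^\pm(p)=0 .
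\end{equation}

\begin{definition}
The \emph{mismatch} $(\beta_\ell,\beta'_\ell)$ consists of the value and the $y$-derivative at $p_\ell$ of
\[
\tau^{-1}e^{-|x|^2/8}\big(\tfrac12(u^+-u^-)-\Sigma\big).
\]
It vanishes exactly when $T^+=T^-=h+\kappa y$.
\end{definition}

Introduce the discrete Laplacian $(\Dc\xi)_\ell:=\sum_\pm\frac{\sigma_{\ell\pm1}}{2\sigma_\ell}(\xi_\ell-\xi_{\ell\pm1})$ and the matrices
\[
\mathsf A:=1+m\mu_*\Dc,\qquad \mathsf A':=\frac{(1-\lambda)|\mu''(r_*)|}2+\frac m{4r_*^2}\Dc .
\]

\begin{lemma}\label{lem:bal}
Let $b_\ell:=\log(2^{1+\lambda}r_*/\sigma_\ell)-r_*^2/8$. For all outer data,
\[
\beta=\mathsf A\xi-b+O(1/m),\qquad \max_\ell\big|(\beta'+\mathsf A'\eta)_\ell\big|\le C_0+O(1/m).
\]
\end{lemma}

\begin{proof}
Put $t_\pm:=\tau_{\ell\pm1}/(2\tau_\ell)$. By \eqref{eq:u}, the function defining the mismatch is
\[
e^{-|x|^2/8}\Big(\Phi_\ell-\sum_\pm t_\pm\Phi_{\ell\pm1}\Big)-\log\frac{2\rho}a+\frac{ry}8,
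\]
up to a term whose $C^1(D)$ norm is $O(1/m)$. We insert \eqref{eq:local}. For $\Phi_\ell$ the first term of \eqref{eq:local} is
\[
\log\rho+\log\frac mr-\frac y{2r}+O(m^2\rho^2).
\]
For $\Phi_{\ell\pm1}$, along the ray through $p$, it is $\log\big(2\cosh(\frac m2\log\frac{|x|}{r_{\ell\pm1}})\big)$. Since $|\eta|_m\le K$, its value at $p$ is $\log2+O(m^{-2})$, and its $y$-derivative there is
\[
\frac m{2r}\tanh\Big(\frac m2\log\frac{r_\ell}{r_{\ell\pm1}}\Big)=\frac m{4r_*^2}(\eta_\ell-\eta_{\ell\pm1})+O(1/m).
\]
Because $k$ is $C^{1,1}$ and $\mu'(r_*)=0$, for $|\ell'-\ell|\le1$ we have
\[
m\,k(r_\ell,r_{\ell'})=m\mu_*+O(1/m),\qquad m\,\partial_rk(r_\ell,r_{\ell'})=\tfrac12\mu''(r_*)\eta_\ell+O(1/m).
\]
By \eqref{eq:sigma} and $|\xi|_m\le K$,
\[
t_\pm=\frac{\sigma_{\ell\pm1}}{2\sigma_\ell}+O(1/m),\qquad t_++t_-=\lambda-(\Dc\xi)_\ell+O(m^{-2}).
\]
By \ref{lem:Phi}(i), the terms $E_{p_{\ell'}}$ contribute $O(1/m)$ to the value and at most $C_0+O(1/m)$ to the derivative. Hence
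\[
\beta_\ell=\log\frac{ma}{2r}+m\mu_*-(m\mu_*+\log2)\big(\lambda-(\Dc\xi)_\ell\big)+O(1/m),
\]
which is the first claim by \eqref{eq:eps}. The derivative is
\[
\beta'_\ell=\tfrac12(1-\lambda)\mu''(r_*)\eta_\ell-\frac m{4r_*^2}(\Dc\eta)_\ell+e_\ell,\qquad |e_\ell|\le C_0+O(1/m),
\]
where $e_\ell$ also contains the terms $\frac r8-\frac1{2r}$. This is the second claim.
\end{proof}

\section{The bridges and the levels}\label{S:bridge}

\subsection*{The linear equation on the catenoid}
On the cylinder with coordinates $(s,\vartheta)$ put
\[
\omega:=\cosh s,\qquad Y_0:=(\omega e^{i\vartheta},s),\qquad \nu_0:=(-\omega^{-1}e^{i\vartheta},\tanh s),\qquad L:=\partial_s^2+\partial_\vartheta^2+2\omega^{-2}.
\]
Then $Y_0$ is the standard catenoid, $\nu_0$ is its normal, and $\omega^{-2}L$ is its Jacobi operator. The functions
\begin{equation}\label{eq:F}
F_0:=\sinh s+s\sech s,\qquad F_1:=s\sinh s-\tfrac12\cosh s+\tfrac12s^2\sech s
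\end{equation}
satisfy $L(F_0\cos\vartheta)=0$ and $L(F_1\cos\vartheta)=2\omega\cos\vartheta$, by differentiation.

\begin{notation}
Define $S>0$ by $\cosh S=\eps^{-1/2}$, so that $S\preceq1$. Put $Z_T:=(-T,T)\times\Sph^1$ and $\|g\|_\Zc:=\|\omega^{-3/2}g\|_{L^8(Z_S)}$. For a function $\phi$ on $I\times\Sph^1$, we write $\phi=O_k(W)$ if, for every $s_0\in I$, the $W^{k,8}$ norm of $\phi$ on $\{s\in I:|s-s_0|<1\}$ is $\preceq W(s_0)$. For a constant $A$, the bound $\phi=O_0(A\omega^{3/2})$ on $Z_S$ implies $\|\phi\|_\Zc\preceq A$.
\end{notation}

\begin{lemma}\label{lem:cat}
There is a linear map $g\mapsto v$, commuting with $s\mapsto-s$ and $\vartheta\mapsto-\vartheta$, such that $Lv=\mathbf 1_{Z_S}g$ and $v=O_2(\|g\|_\Zc\,\omega^{3/2})$ on $Z_{S+2}$.
\end{lemma}

\begin{proof}
Let $\|g\|_\Zc=1$ and extend $g$ by zero to $Z_{S+4}$. We treat the Fourier modes $0,\pm1$ and the remaining modes separately.

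For the modes $0,\pm1$, solve the ordinary differential equations with zero Cauchy data at $s=0$. The homogeneous solutions are $\tanh s$ and $s\tanh s-1$ for mode $0$, and $\sech s$ and $F_0$ for the modes $\pm1$. So the kernel in the variation of constants formula is at most $CS\,\omega(s)/\omega(s')$ for $s'$ between $0$ and $s$. H\"older's inequality gives $|v|\preceq\omega^{3/2}$.

On the remaining modes $\int v_\vartheta^2\ge4\int v^2$. Hence $-L$ is coercive, and we solve with zero boundary values on $\partial Z_{S+4}$. Multiplying the equation by $\omega^{-3}v$ and writing $\tilde v=\omega^{-3/2}v$, we obtain
\[
-\int\omega^{-3/2}g\,\tilde v=\int|\nabla\tilde v|^2-\big(\tfrac94\tanh^2s+2\sech^2s\big)\tilde v^2\ge\tfrac74\int\tilde v^2 .
\]
So $\|\tilde v\|_{L^2}\preceq1$. Add the two solutions and apply (F1) on the bands $|s-s_0|<2$.
\end{proof}

\subsection*{Definition of the pieces}
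Fix a smooth even function $\psi(s)$ with values in $[0,1]$, equal to $0$ for $|s|\le1$ and to $1$ for $|s|\ge2$. Put
\[
n:=(1-\psi)\nu_0+\psi\coth s\,(0,1).
\]
Then $n\cdot\nu_0=1$, all derivatives of $n$ are bounded, and $n$ is vertical for $|s|\ge2$. Near $p=p_\ell$ we identify each half $\pm s>0$ of the cylinder with $\{\rho>a\}$ by $\rho=a\omega$. The circles $|s|=S$ correspond to $\rho=\delta$.

\begin{definition}\label{def:pieces}
Let $\Bc$ be the set of all $(\xi,\eta,f,g)$, where $(\xi,\eta,f)$ are outer data and the $g_\ell$ are functions on $Z_S$ with
\[
g_\ell(s,-\vartheta)=g_\ell(s,\vartheta)=g_{-\ell}(-s,\vartheta),\qquad \|g_\ell\|_\Zc\le\eps^{5/3}.
\]
Let $v$ be the function that \ref{lem:cat} assigns to $g_\ell$. The \emph{bridge} at $p=p_\ell$ is the map $X:=(p,h)+a(Y_0+Vn)$ on $Z_{S+2}$, where
\[
V:=v_0+v+a^{-1}\psi\tanh s\,R^\pm,\qquad v_0:=\big(\kappa F_0+\tfrac{ar}4F_1\big)\cos\vartheta,
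\]
and $\pm$ is the sign of $s$. The other bridges of the ring are obtained by rotation. For $\pm s\ge2$ put
\[
d^\pm:=as+a(v_0+v)\coth s-\kappa y\mp\Sigma .
\]
Let $\chi:=\psi(S+3-|s|)$ for $|s|\le S+2$, and $\chi:=0$ otherwise. The \emph{level} $j$ is the graph over $\Omega_j$ of
\[
U_j:=u_j+\sum\chi\,d^\pm .
\]
The sum has one term for each hole of $\Omega_j$. We use $d^+$ at the holes of ring $j-\frac12$ and $d^-$ at those of ring $j+\frac12$.
\end{definition}

For $\pm s\ge2$ the bridge is the graph of $h+\kappa y\pm\Sigma+R^\pm+d^\pm$. Comparing with \eqref{eq:R} we see:
\begin{equation}\label{eq:match}
\text{if $\beta_\ell=\beta'_\ell=0$, then for $S\le\pm s\le S+1$ the bridge coincides with level $\ell\pm\tfrac12$.}
\end{equation}
All these definitions are equivariant under $\Grp[m,J]$. In particular $h_{-\ell}=-h_\ell$, $\kappa_{-\ell}=-\kappa_\ell$, $V_{-\ell}(s,\vartheta)=V_\ell(-s,\vartheta)$ and $U_{-j}=-U_j\circ\iota$.

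\subsection*{The equations on the pieces}
Let $\Mc_\ell:=a\omega^2(H+\frac12X\cdot\nu)$, computed for the bridge at $p_\ell$ on $Z_S$.

\begin{proposition}\label{prop:bridge}
For all data in $\Bc$ we have $V=O_2(\eps\omega)$ on $Z_{S+2}$, and $\|g_\ell-\Mc_\ell\|_\Zc\preceq\eps^{7/4}$.
\end{proposition}

\begin{proof}
By \eqref{eq:Rbound} and Morrey's inequality, $|R^\pm|+\rho|\nabla R^\pm|\preceq\eps\rho^{7/4}$. On an annulus of radius comparable to $\rho$, the $L^8(ds\,d\vartheta)$ norm of $\rho^2\nabla^2R^\pm$ obeys the same bound, by scaling. So on $Z_{S+2}$, where $\omega\le C\eps^{-1/2}$,
\begin{equation}\label{eq:sizes}
v_0=O_2(\eps\omega),\qquad v=O_2(\eps^{5/3}\omega^{3/2}),\qquad a^{-1}R^\pm=O_2(\eps^{7/4}\omega^{7/4})\ \text{ for }|s|\ge1 .
\end{equation}
It follows that $V=O_2(\eps\omega)$.

\emph{The mean curvature.} On a band $|s-s_0|<1$, translate $Y:=Y_0+Vn$ vertically by $-s_0$ and divide it by $\omega(s_0)$. The rescaled $Y_0$ is uniformly immersed and bounded in every $C^k$, independently of $s_0$. The rescaled perturbation has $W^{2,8}$ norm $\preceq\eps$, hence also $C^1$ norm $\preceq\eps$. Mean curvature is linear in the second derivatives of an immersion, with coefficients that are smooth in the first derivatives. Since $Y_0$ is minimal and $n\cdot\nu_0=1$, Taylor's theorem and scaling back give
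\[
a\omega^2H=LV+O_0(\eps^2\omega),\qquad |\nu-\nu_0|\preceq\eps .
\]

\emph{The position term.} We have
\[
X\cdot\nu_0=-r\omega^{-1}\cos\vartheta+h\tanh s+a(s\tanh s-1+V),
\]
and all terms but the first are $\preceq\eps$ in absolute value. As $X$ is bounded,
\[
\tfrac12a\omega^2X\cdot\nu=-\tfrac12ar\,\omega\cos\vartheta+O_0(\eps^2\omega^2).
\]
The first term on the right cancels $Lv_0$, by \eqref{eq:F}. Therefore, on $Z_S$,
\[
\Mc_\ell=g_\ell+a^{-1}L(\psi\tanh s\,R^\pm)+O_0(\eps^2\omega^2).
\]

\emph{The term coming from the levels.} On $a\le\rho<\delta$ we have $\Lc u^\pm=0$, because of the indicator function in \eqref{eq:u}. There $|\Lc\Sigma|\preceq\eps$ by \eqref{eq:conj} and \eqref{eq:Sigma}, and clearly $|\Lc T^\pm|\preceq\eps$. So $|\Lc R^\pm|\preceq\eps$, and hence $|\Delta R^\pm|\preceq\eps$.

Now $\rho^2\Delta=(\coth s\,\partial_s)^2+\partial_\vartheta^2$. Thus $L\circ(\psi\tanh s)$ differs from $\psi\tanh s\,\rho^2\Delta$ by a second order operator whose coefficients are $O(\omega^{-2})$ and are supported in $|s|\ge1$. By \eqref{eq:sizes},
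\[
a^{-1}L(\psi\tanh s\,R^\pm)=O_0(\eps^2\omega^2+\eps^{7/4}).
\]
Finally, $\eps^2\omega^2\le\eps^{7/4}\omega^{3/2}$ on $Z_S$.
\end{proof}

\begin{proposition}\label{prop:level}
For all data in $\Bc$ we have, on $\Omega_j$,
\[
|U_j-u_j|\preceq\eps^{23/12},\qquad \jx^{-1}|U_j|\preceq\eps,\qquad |\nabla U_j|\preceq\eps^{1/2},
\]
and $\big\|\mathbf 1_{\Omega_j}\big(f_j-\Lc U_j+Q(U_j)\big)\big\|_\Yc\preceq\eps^{25/24}$.
\end{proposition}

\begin{proof}
Consider $S\le\pm s\le S+2$, where $\rho$ is comparable to $\eps^{1/2}$. There $\pm s=\log(2\rho/a)+O_2(\eps)$ and $\coth s=\pm1+O_2(\eps)$. Since $y=a\omega\cos\vartheta$, the formulas \eqref{eq:F} give
\[
as+av_0\coth s=\kappa y\pm a\Big[\Big(1+\frac{ry}4\Big)\log\frac{2\rho}a-\frac{ry}8\Big]+O_2(\eps^2).
\]
Because $\tau e^{|x|^2/8}=a(1+\frac{ry}4)+O_2(\eps^2)$, the right side is $\kappa y\pm\Sigma+O_2(\eps^2)$. So by \eqref{eq:sizes},
\[
d^\pm=av\coth s+O_2(\eps^2)=O_2(\eps^{1+5/3-3/4})=O_2(\eps^{23/12}).
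\]
Passing to Euclidean coordinates costs a factor $C\delta^{-7/4}$, so
\[
\|\chi d^\pm\|_{W^{2,8}(\Omega_j)}\preceq\eps^{23/12-7/8}=\eps^{25/24}.
\]
Together with \ref{lem:Phi}(ii), this gives the pointwise bounds and
\[
\|\mathbf 1_{\Omega_j}\nabla^2U_j\|_\Yc\preceq\eps\,\delta^{-7/4}\preceq\eps^{1/8}.
\]
As $|Q(U)|\le|\nabla U|^2|\nabla^2U|$, we get $\|\mathbf 1_{\Omega_j}Q(U_j)\|_\Yc\preceq\eps^{9/8}$. It remains to note that $f_j-\Lc U_j=-\sum\Lc(\chi d^\pm)$ on $\Omega_j$.
\end{proof}

\section{The main theorem}\label{S:main}

Recall $\lambda,\sigma_\ell$ from \eqref{eq:sigma}, $r_*$ from \ref{lem:rstar} and $\eps$ from \eqref{eq:eps}. Put
\[
\xi_*:=\log(2^{1+\lambda}r_*)-\frac{r_*^2}8-\frac{\sum_\ell\sigma_\ell^2\log\sigma_\ell}{\sum_\ell\sigma_\ell^2}.
\]

\begin{theorem}\label{thm}
There is an absolute constant $\alpha>0$ with the following property. For $J\in\{\frac12,1,\frac32,\dots\}$ and $m$ large in terms of $J$, there is a smooth, connected, properly embedded, $\Grp[m,J]$-invariant self-shrinker $M[m,J]\subset\R^3$ such that the following hold, with constants depending only on $J$.
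\begin{enumerate}[(i)]
\item $M[m,J]$ has genus $2J(m-1)$ and $2J+1$ ends.
\item $M[m,J]\to(2J+1)\R^2$ as varifolds when $m\to\infty$.
\item $M[m,J]$ consists of $2J+1$ graphical levels and $2Jm$ bridges. The $m$ bridges joining the levels $\ell\pm\frac12$ lie over the ring of $r_\ell e^{i\theta_\ell}$, where
\[
r_\ell=r_{-\ell}=r_*+O(1/m),\qquad \tau_\ell=\tau_{-\ell}=e^{\xi_*}\eps\,\sigma_\ell\,(1+O(1/m)).
\]
After translation and division by $e^{r_\ell^2/8}\tau_\ell$, each converges in $C^1_{\rm loc}$ to the standard catenoid.
\item Level $j$ is smoothly asymptotic to a cone $z=\gamma_j(\arg x)\,|x|$, where
\[
\gamma_j=\begin{cases}
\dfrac{\sqrt\pi\,m}2\,(\tau_{j-1/2}-\tau_{j+1/2})\,\pin(r_*)\,e^{-r_*^2/8}\,(1+O(1/m)),& j\ne0,\\[2mm]
O(\tau_{1/2}^{1+\alpha}),& j=0 .
\end{cases}
\]
Here $\tau_{\pm(J+1/2)}=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the fixed point.} Define a map $(\xi,\eta,f,g)\mapsto(\tilde\xi,\tilde\eta,\tilde f,\tilde g)$ on $\Bc$ by
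\[
\tilde\xi:=\xi-\mathsf A^{-1}\beta,\qquad \tilde\eta:=\eta+(\mathsf A')^{-1}\beta',\qquad
\tilde f_j:=\mathbf 1_{\Omega_j}\big(f_j-\Lc U_j+Q(U_j)\big),\qquad \tilde g_\ell:=g_\ell-\Mc_\ell .
\]
It preserves the symmetry conditions. By \ref{lem:bal} and \ref{lem:alg}, $|\tilde\xi|_m$ and $|\tilde\eta|_m$ are at most $C_0+O(1/m)$. Fix $K:=C_0+1$. By \ref{prop:bridge} and \ref{prop:level}, for large $m$,
\[
\|\tilde g_\ell\|_\Zc\le Cm^C\eps^{7/4}\le\eps^{5/3},\qquad \|\tilde f_j\|_\Yc\le Cm^C\eps^{25/24}\le\eps/m .
\]
So $\Bc$ is mapped into itself.

Now fix $m$. The set $\Bc$ is closed, bounded and convex in a separable reflexive Banach space. It is therefore compact and metrisable in the weak topology. To check continuity, let a sequence converge weakly in $\Bc$. Then $\xi$ and $\eta$ converge, the functions $\mathbf 1_{\Omega_j}f_j$ converge weakly, and the $f_{p_\ell}$ of \ref{def:Phi} converge in $L^8$. Hence $w_j$, $E_{p_\ell}$, $v$, and $u^\pm\mp\Sigma$ as a function of $x-p$, converge locally, weakly in $W^{2,8}$ and so strongly in $C^1$. It follows that $h,\kappa,\beta,\beta'$ converge. The functions $V$ also converge weakly in $W^{2,8}$ and strongly in $C^1$, and so do the $U_j$ on compact subsets of the interior of the limiting $\Omega_j$.

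Both $\Mc_\ell$ and $\Lc U_j-Q(U_j)$ are affine in the second derivatives, with coefficients continuous in the lower order terms. So $\tilde g$ converges to the right limit as a distribution, and so does $\tilde f$ away from the null set $\partial\Omega_j$. Being bounded, they converge weakly.

By (F4) there is a fixed point. At it,
\[
\beta=\beta'=0,\qquad \Lc U_j=Q(U_j)\ \text{on }\Omega_j,\qquad \Mc_\ell=0\ \text{on }Z_S,\qquad \|w_j\|_\Xc\preceq\eps^{25/24}.
\]
By \eqref{eq:match}, the levels and the bridges restricted to $Z_S$ form a properly immersed $\Grp[m,J]$-invariant surface $M$ of class $W^{2,8}_{\rm loc}$. It satisfies the shrinker equation almost everywhere, so it is smooth by elliptic regularity.

\emph{Step 2: proof of (i)--(iii).} The surface $M$ consists of $2J+1$ planes, with consecutive ones joined by $m$ tubes. So it is connected, with $2J+1$ ends and genus $2Jm-2J$. The bridges and the holes have total area $\preceq\eps$, so (ii) follows from \ref{prop:level}.

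Since $\beta=0$, \ref{lem:bal} gives $\mathsf A\xi=b+O(1/m)$. Multiply by $\sigma_\ell^2$ and sum over $\ell$. By \ref{lem:alg} the term $\Dc\xi$ drops out. As the $\xi_\ell$ differ from one another by $O(1/m)$, we get $\xi_\ell=\xi_*+O(1/m)$. Together with $V=O_2(\eps\omega)$, this proves (iii).

\emph{Step 3: embeddedness.} Let $\bar\Phi:=e^{|x|^2/8}G(|x|,r_*)$. By \ref{lem:rstar} and the monotonicity of $\pin$ and $\pout$, we have $\bar\Phi\ge c\jx$. Define the radial functions
\[
z_j:=me^{\xi_*}\eps\,(\sigma_{j-1/2}-\sigma_{j+1/2})\,\bar\Phi,\qquad z_\ell:=\tfrac12(z_{\ell-1/2}+z_{\ell+1/2}).
\]
By \eqref{eq:sigma} they increase with the index. Indeed
\[
\Gamma_\ell:=z_{\ell+1/2}-z_\ell=z_\ell-z_{\ell-1/2}=(1-\lambda)me^{\xi_*}\eps\sigma_\ell\bar\Phi\ge cm\eps\jx .
\]
Within distance $1/m$ of ring $\ell$, \eqref{eq:eps} gives $\Gamma_\ell=(1+o(1))\,a_\ell|\log\eps|$ as $m\to\infty$.

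The function $e^{|x|^2/8}G(|x|,r')$ is Lipschitz in $r'$ near $r_*$, with constant $C\jx$. So (iii), \ref{def:Phi} and \ref{prop:level} give
\[
U_j=z_j+e^{|x|^2/8}\zeta\,\big(\tau_{j-1/2}\Lambda_{p_{j-1/2}}-\tau_{j+1/2}\Lambda_{p_{j+1/2}}\big)+O(\eps\jx).
\]
Let $j>-J$ and $\ell=j-\frac12$, and apply \eqref{eq:Lambda}. At distance at least $1/m$ from ring $\ell$ we get $U_j-z_j\ge-C\eps\jx$. At the other points of $\Omega_j$ the distance to the ring is at least $\delta_\ell$, and we get $U_j-z_j\ge-(\frac12+o(1))a_\ell|\log\eps|$. In both cases $U_j-z_j>-\Gamma_\ell$. Arguing in the same way from above,
\begin{equation}\label{eq:sep}
U_j>z_{j-1/2}\quad(j>-J),\qquad U_j<z_{j+1/2}\quad(j<J)\qquad\text{on }\Omega_j .
\end{equation}
So the levels are pairwise disjoint.

For a bridge in ring $\ell$, the number $h$ is the value at $p$ of
\[
\tfrac12(u^++u^-)=\tfrac12\big(\tau_{\ell-1}\Phi_{\ell-1}-\tau_{\ell+1}\Phi_{\ell+1}+w_{\ell-1/2}+w_{\ell+1/2}\big).
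\]
Hence $h=z_\ell(p)+O(\eps)$. On $Z_S$ the bridge projects into $D(p,\delta)$, and its height differs from $h$ by at most
\[
aS+O(\eps)=(\tfrac12+o(1))\,a|\log\eps| .
\]
It therefore lies strictly between the graphs of $z_{\ell-1/2}$ and $z_{\ell+1/2}$. Thus it misses the bridges of all other rings and, by \eqref{eq:sep}, all levels other than $\ell\pm\frac12$. It misses those two levels and the other bridges of its own ring because the projections are disjoint.

Finally, each bridge is embedded. Its height is $h+a(s+o(1))$, so two points with the same image have nearly equal $s$. Then either both lie in $|s|\le3$, where the rescaled bridge is $C^1$-close to $Y_0$, or both lie in one of the graphical parts $\pm s\ge2$. In either case they coincide.

\emph{Step 4: proof of (iv).} Put $\varphi(r):=e^{-r^2/8}\pin(r)$. For $|x|\ge4$ we have $U_j=u_j$ and
\[
\Phi_\ell=\sqrt\pi\,m\,\varphi(r_\ell)\,\pout(|x|)+E_{p_\ell}.
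\]
By \ref{lem:plane}, $\hat U_j$ and $\nabla\hat U_j$ are H\"older continuous up to $t=0$ away from $x=0$. By \eqref{eq:graph}, $\hat U_j$ solves the graphical mean curvature flow equation where $|x|>4\sqrt{-t}$. Parabolic Schauder estimates then make it smooth up to $t=0$. So level $j$ is smoothly asymptotic to the graph of $U_j^\infty=\gamma_j|x|$. By \ref{lem:plane} and \ref{lem:Phi}(i),
\[
\gamma_j=\frac{\sqrt\pi\,m}2\big(\tau_{j-1/2}\varphi(r_{j-1/2})-\tau_{j+1/2}\varphi(r_{j+1/2})\big)+O\big(\eps e^{-cm}+m^C\eps^{25/24}\big),
\]
where $c$ is absolute. Since $\eps\ge e^{-2m\mu_*}$ for large $m$, the error is $O(\eps^{1+\alpha})$ with $\alpha:=\min\{c/(2\mu_*),1/25\}$. For $j=0$ the main term vanishes by symmetry. For $j\ne0$ we have $\sigma_{j-1/2}\ne\sigma_{j+1/2}$, so (iv) follows from (iii).
\end{proof}

\begin{remark}[Comparison with \cite{SZ}]
In the notation of \cite{SZ}, $\pin=\phi_m$, $\pout=\phi_u$ and $r_*=r_{mu}$. The number $\tau_\ell$ is the waist measured in the Gaussian metric. It is determined there up to a bounded factor $e^\zeta$, which (iii) evaluates.

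The cone in \cite[Theorem 8.1]{SZ} is printed with $e^{+r_*^2/8}$. The computation of $\lim\Phi/r$ in \cite[Section 4]{SZ} has $e^{-r_*^2/8}$, as we do. The two versions differ by multiplying all $\tau_\ell$ by one constant, that is, by a bounded change of $\zeta$. So the printed form follows from Theorem \ref{thm} as well.

That theorem also records that the shrinker is a small graph over the particular initial surface built in \cite{SZ}. No initial surface is used here, and (iii) is the corresponding description. I do not claim that the two constructions give the same surface.
\end{remark}

\appendix
\section{The discrete Laplacian}

\begin{lemma}\label{lem:alg}
For every $\xi\in\R^{2J}$ we have $\sum_\ell\sigma_\ell^2(\Dc\xi)_\ell=0$. For $c_1,c_2>0$, $m\ge1$ and $e\in\R^{2J}$,
\[
\big|(c_1+c_2m\Dc)^{-1}e\big|_m\le C(J,c_1,c_2)\max_\ell|e_\ell| .
\]
\end{lemma}

\begin{proof}
We have
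\[
\sum_\ell\sigma_\ell^2(\Dc\xi)_\ell\,\eta_\ell=\tfrac12\sum_\ell\sigma_\ell\sigma_{\ell+1}(\xi_{\ell+1}-\xi_\ell)(\eta_{\ell+1}-\eta_\ell).
\]
So $\Dc$ is symmetric and nonnegative for the inner product with weights $\sigma_\ell^2$, and its kernel consists of the constant vectors. This gives the first claim. The inverse of $c_1+c_2m\Dc$ is $1/c_1$ on the constants and has norm at most $C/m$ on their orthogonal complement. This gives the second.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{BNS} R. Buzano, H. T. Nguyen and M. B. Schulz, \emph{Noncompact self-shrinkers for mean curvature flow with arbitrary genus}, arXiv:2110.06027.
\bibitem{CSW} A. Carlotto, M. B. Schulz and D. Wiygul, \emph{Disc stackings and their Morse index}, Adv. Nonlinear Stud. (2025).
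\bibitem{CS} O. Chodosh and F. Schulze, \emph{Uniqueness of asymptotically conical tangent flows}, Duke Math. J. 170 (2021).
\bibitem{ChuStern} A. C.-P. Chu and D. Stern, \emph{Minimal surface doublings and electrostatics for Schr\"odinger operators}, arXiv:2509.18630.
\bibitem{dFM} M. del Pino, R. L. Frank and M. Musso, \emph{The double sphere solution in the liquid drop model}, arXiv:2609.00108.
\bibitem{dKW} M. del Pino, M. Kowalczyk and J. Wei, \emph{On De Giorgi's conjecture in dimension $N\ge9$}, Ann. of Math. 174 (2011).
\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{HMW} D. Hoffman, F. Mart\'{\i}n and B. White, \emph{Generating shrinkers by mean curvature flow}, arXiv:2502.20340.
\bibitem{IW} T. Ilmanen and B. White, \emph{Fattening in mean curvature flow}, preprint, 2024.
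\bibitem{Kap} N. Kapouleas, \emph{Minimal surfaces in the round three-sphere by doubling the equatorial two-sphere, I}, J. Differential Geom. 106 (2017).
\bibitem{KKM} N. Kapouleas, S. J. Kleene and N. M. M{\o}ller, \emph{Mean curvature self-shrinkers of high genus: non-compact examples}, J. Reine Angew. Math. 739 (2018).
\bibitem{KM} N. Kapouleas and P. McGrath, \emph{Generalizing the Linearized Doubling approach, I: General theory and new minimal surfaces and self-shrinkers}, Camb. J. Math. 11 (2023).
\bibitem{Ketover} D. Ketover, \emph{Self-shrinkers whose asymptotic cones fatten}, arXiv:2407.01240.
\bibitem{Kozyrev} I. Kozyrev, \emph{Exterior free-boundary minimal surfaces of every topological type with at least two ends}, arXiv:2610.18832.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
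\bibitem{MP} R. Mazzeo and F. Pacard, \emph{Constant mean curvature surfaces with Delaunay ends}, Comm. Anal. Geom. 9 (2001).
\bibitem{Nguyen} X. H. Nguyen, \emph{Construction of complete embedded self-similar surfaces under mean curvature flow, Part III}, Duke Math. J. 163 (2014).
\bibitem{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.
\bibitem{SZ} G. Shao and J. Zou, \emph{Self-shrinkers with any number of ends in $\R^3$ by stacking $\R^2$}, arXiv:2507.18825.
\bibitem{Wiygul} D. Wiygul, \emph{Minimal surfaces in the 3-sphere by stacking Clifford tori}, J. Differential Geom. 114 (2020).
\end{thebibliography}

\end{document}
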